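\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\DeclareMathOperator{\rank}{rank}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\allowdisplaybreaks

\begin{document}

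\title{Weakly incomparable pairs and extremal\\ weakly intersecting--union families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

\begin{abstract}
Two families of subsets of an $n$-element set are weakly incomparable if no member of either is a proper subset of a member of the other. For $n\ge10^4$, we prove that such families satisfy Seymour's inequality $\sqrt{|\A|}+\sqrt{|\B|}\le2^{n/2}$ whenever each has at least two members. We add a term that accounts for their common members and find all cases of equality. This extends the bound of Huang, Kupavskii and Tian on weakly intersecting--union families to two families. We also determine all weakly intersecting--union families of maximum size, for every $n\ge2$. The proofs use ranks of inclusion matrices in subcubes and a quantitative form of the Harris--Kleitman inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}
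Let $n\ge2$, $[n]=\{1,\ldots,n\}$ and $R=\{2,\ldots,n-1\}$. We write $S+x$ and $S-x$ for the sets obtained from $S$ by adding and deleting $x$, and $\F^c$ for the family of complements of the members of $\F$. Seymour~\cite{Seymour} proved that
\begin{equation}\label{eq:seymour}
\sqrt{|\A|}+\sqrt{|\B|}\le2^{n/2}
\end{equation}
whenever $\A,\B\subseteq2^{[n]}$ and every member of $\A$ is incomparable with every member of $\B$. In particular, $|\A||\B|\le4^{n-2}$; see \cite{FK,GLPPS} for this product form. Call $\F$ \emph{intersecting--union} (IU) if no two of its members, possibly equal, are disjoint or cover $[n]$. For such a family, \eqref{eq:seymour} applies to $\F,\F^c$ and gives the classical bound $|\F|\le2^{n-2}$.

A \emph{weakly IU} family is defined in the same way, with complementary pairs exempted. Huang, Kupavskii and Tian~\cite{HKT} recently settled a problem of Gronau~\cite{Gronau} by showing that the largest size of a weakly IU family is $\binom n{n/2}$ for $n\in\{2,4,6,8\}$ and $2^{n-2}$ for all other $n$.

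We say that $\A$ and $\B$ are \emph{weakly incomparable} if
\[
A\subseteq B\ \text{ or }\ B\subseteq A\quad\Longrightarrow\quad A=B\qquad(A\in\A,\ B\in\B).
\]
A family $\F$ is weakly IU precisely when $\F$ and $\F^c$ are weakly incomparable. Thus, for $n\ge9$, the theorem of \cite{HKT} says that \eqref{eq:seymour} holds for weakly incomparable pairs with $\B=\A^c$.

For general pairs there is a new obstruction. If $n$ is even and $\A$ consists of one set of size $n/2$, then $\B$ can have $(2^{n/2}-1)^2+1$ members, and \eqref{eq:seymour} fails. Our first result shows that, for large $n$, it suffices to exclude families with a single member.

\begin{theorem}\label{thm:pairs}
Let $n\ge10^4$, and let $\A,\B\subseteq2^{[n]}$ be weakly incomparable, with $|\A|,|\B|\ge2$. Then
\begin{equation}\label{eq:main}
\Bigl(\sqrt{|\A|}+\sqrt{|\B|}\Bigr)^2\le2^n-\frac{\max\{0,\,|\A\cap\B|-2\}}{10n}.
\end{equation}
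Equality holds in \eqref{eq:seymour} exactly in the following cases, up to a permutation of $[n]$.
\begin{enumerate}
\item There are a partition $[n]=X\cup Y$, an upset $\cU\subseteq2^X$ and a downset $\D\subseteq2^Y$ with $|\cU|/2^{|X|}=|\D|/2^{|Y|}$ such that
\[
\A=\{S:S\cap X\in\cU,\ S\cap Y\in\D\},\qquad \B=\{S:S\cap X\notin\cU,\ S\cap Y\notin\D\}.
\]
\item The pair arises from $\{S+1:S\subseteq R\}$ and $\{S+n:S\subseteq R\}$ by one or both of two operations: replacing each of $\{1\}$ and $\{n\}$ by $\{1,n\}$, and replacing each of $R+1$ and $R+n$ by $R$.
\end{enumerate}
\end{theorem}

Consequently, for $n\ge10^4$ every weakly incomparable pair satisfies $|\A||\B|\le4^{n-2}$, and a weakly IU family with $s\ge1$ complementary pairs has at most $2^{n-2}-(s-1)/(20n)$ members. The coefficient in \eqref{eq:main} has the right order in $n$. Indeed, take the sets $S+1$ with $S\subseteq R$ and $2\le|S|\le n-4$, together with the triples $\{1,x,n\}$, $x\in R$, and the complements of these triples. This weakly IU family has $2^{n-2}-2$ members and $n-2$ complementary pairs.

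For $n\le8$, two copies of a middle level violate \eqref{eq:seymour}. We expect that \eqref{eq:seymour} holds for weakly incomparable pairs with $|\A|,|\B|\ge2$ as soon as $n\ge9$, but we have not proved this for $9\le n<10^4$. For a single family we can treat every dimension, and we complete the theorem of \cite{HKT} by listing all its extremal families.

\begin{theorem}\label{thm:extremal}
Let $n\ge2$. For $n\in\{2,4,6,8\}$, the only weakly IU family of maximum size is $\binom{[n]}{n/2}$. For all other $n$, the weakly IU families of maximum size are, up to a permutation of $[n]$, the following.
\begin{enumerate}
\item The products $\{P\cup Q:P\in\cU,\ Q\in\D\}$, where $[n]=X\cup Y$ is a partition into nonempty parts, $\cU\subseteq2^X$ is intersecting and has size $2^{|X|-1}$, and $\D\subseteq2^Y$ has size $2^{|Y|-1}$ and no two members covering $Y$.
\item The family $\{\{1,n\},R\}\cup\{S+1:\varnothing\ne S\subsetneq R\}$.
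\item For $n=5$, the four $2$-sets containing $1$, together with their complements.
\end{enumerate}
\end{theorem}

It is routine to check that all the listed constructions have the required properties, so we prove only the bound and the completeness of the lists.

\subsection{Proof sketch}
For a maximal weakly incomparable pair, the sets outside $\A\cup\B$ form a downset $\cL$ and an upset $\T$. With $\cC=\A\cap\B$, inequality \eqref{eq:seymour} becomes
\[
|\cL|+|\T|-|\cC|\ge2\sqrt{|\A||\B|}.
\]
When $\cC$ is empty, this follows from the correlation inequality $|\cL||\T|\ge|\A||\B|$. In general, each common member has to improve that inequality by about $(|\cL|+|\T|)/2$.

We obtain the improvement in two ways. If $\cL$ and $\T$ are small, it comes from a lower bound on the slack in the Harris--Kleitman inequality in terms of $|\cC|$. Otherwise, we group pairs of sets by the subcube they span and apply the rank refinement of the Marica--Sch\"onheim inequality from \cite{HKT} in every subcube. This is enough unless $\cC$ contains a set of size $2$ or $n-2$. A direct count handles that case and produces the pairs in Theorem~\ref{thm:pairs}(ii).

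For Theorem~\ref{thm:extremal}, we use the decomposition of shifted families from \cite{HKT} and sharpen the estimates there so that they become strict. We then show that a shift cannot destroy all complementary pairs of an extremal family.

Sections~\ref{sec:isolated} and~\ref{sec:linear} give the two improvements, both valid for all $n$. Theorems~\ref{thm:pairs} and~\ref{thm:extremal} are proved in Sections~\ref{sec:pairs} and~\ref{sec:extremal}, respectively.

\section{Decomposition and isolated sets}\label{sec:isolated}
Put $N=2^n$. Given weakly incomparable families $\A,\B$, let $\cU$ and $\D$ be the upset and the downset generated by $\A$, and set
\begin{equation}\label{eq:parts}
\cC=\A\cap\B,\qquad \T=\cU\setminus\D,\qquad \cL=\D\setminus\cU.
\end{equation}
Then $\T$ is an upset and $\cL$ is a downset. A member of $\cC$ is incomparable with every other member of $\A\cup\B$.

\begin{lemma}\label{lem:parts}
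The families in \eqref{eq:parts} satisfy the following.
\begin{enumerate}
\item Neither $\cL$ nor $\T$ meets $\A\cup\B$.
\item Proper subsets of members of $\cC$ lie in $\cL$, and proper supersets lie in $\T$.
\item If $A\in\A$ and $B\in\B$ are distinct, then $A\cap B\in\cL$ and $A\cup B\in\T$.
\item If no set can be added to $\A$ or $\B$, then $\A=\cU\cap\D$ and $\A\cup\B\cup\cL\cup\T=2^{[n]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\A\subseteq\cU\cap\D$, and a member of $\B$ that lies in $\cU\cup\D$ belongs to $\A$. This gives (i). A proper subset of a member of $\B$ is not in $\cU$, and a proper superset is not in $\D$. This gives (ii) and (iii). For (iv), every set in $\cU\cap\D$ may be added to $\A$, and every set outside $\cU\cup\D$ may be added to $\B$.
\end{proof}

For the rest of this section, $\cU$ is an arbitrary upset and $\D$ an arbitrary downset in $2^{[n]}$. The Harris--Kleitman inequality~\cite{Harris,Kleitman} states that
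\[
\Phi(\cU,\D):=|\cU||\D|-N|\cU\cap\D|\ge0.
\]
Equivalently, any two increasing real functions on the cube have nonnegative covariance. Let subscripts $0$ and $1$ denote the subfamilies avoiding and containing a fixed point. Applying the inequality in both halves of the cube gives $\Phi(\cU,\D)\ge(|\cU_1|-|\cU_0|)(|\D_0|-|\D_1|)$. This yields the known description of equality:
\begin{equation}\label{eq:independent}
\Phi(\cU,\D)=0\quad\Longrightarrow\quad\cU\text{ and }\D\text{ depend on disjoint sets of coordinates}.
\end{equation}

The shift $S_{ij}(\F)$ is obtained by replacing $F\in\F$ by $F-j+i$ whenever $j\in F$, $i\notin F$ and $F-j+i\notin\F$. A family fixed by all $S_{ij}$ with $i<j$ is \emph{shifted}. Shifts preserve sizes, inclusions between families, upsets and downsets, and the shadow satisfies $\partial S_{ij}(\F)\subseteq S_{ij}(\partial\F)$; see \cite{Frankl}.

We also recall that $\binom n2$ shifts, taken in the order $(1,2),\ldots,(1,n),(2,3),\ldots,(n-1,n)$, make every family shifted. The first $n-1$ of them only add sets containing $1$ and only remove sets avoiding $1$. Afterwards, therefore, $\partial\{F\in\F:1\notin F\}\subseteq\{F-1:1\in F\in\F\}$. The later shifts preserve this inclusion, and induction applies.

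Call a set \emph{isolated} if it is both a minimal member of $\cU$ and a maximal member of $\D$. B\"ottcher, Noohi, Skokan and Talbot~\cite{BNST} observed that $\Phi(\cU,\D)>0$ if the comparability graph of $\cU\cap\D$ is disconnected. We need a bound that grows linearly with the number of isolated sets.

\begin{lemma}\label{lem:isolated}
If $|\cU\cap\D|\ge2$ and there are $c$ isolated sets, then $\Phi(\cU,\D)\ge cN/(8n^2)$.
\end{lemma}
\begin{proof}
Write $\Phi=\Phi(\cU,\D)$. Fix $i\ne j$, and let $C'$ be the image of a set $C$ under the transposition of $i$ and $j$. Call an isolated set $C$ \emph{$(i,j)$-good} if $C'\ne C$ and $C'\in\cU\cup\D$.

For $S\subseteq[n]\setminus\{i,j\}$, let $u(S)$, $d(S)$ and $w(S)$ count the members of $\cU$, $\D$ and $\cU\cap\D$ in the square $\{S,S+i,S+j,S+i+j\}$. Since $u$ is increasing and $d$ is decreasing, $\sum_Su(S)d(S)\le4|\cU||\D|/N$. Hence
\[
\frac\Phi N\ge\sum_S\Bigl(\frac{u(S)d(S)}4-w(S)\Bigr).
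\]
Every term is nonnegative, by the Harris--Kleitman inequality in the square. If the square contains a good set, then $(u,d,w)$ is $(3,2,1)$, $(2,3,1)$ or $(3,3,2)$, and the term is at least $1/4$. A square contains at most two good sets, so there are at most $8\Phi/N$ sets that are $(i,j)$-good.

Now apply $S_{ij}$ to both $\cU$ and $\D$. No $w(S)$ decreases, so $\Phi$ does not increase. Let $C$ be isolated and not $(i,j)$-good. Then neither $C$ nor $C'$ has a proper subset in $\cU$ or a proper superset in $\D$. It follows that the image of $C$ under the shift is isolated for the new pair. Thus one shift loses at most $8\Phi/N$ isolated sets.

After $\binom n2$ shifts, both families are shifted. We claim that every remaining isolated set $C$ is $(i,i+1)$-good for some $i$. This is clear if $i\notin C$ and $i+1\in C$ for some $i$. Otherwise $C=[k]$ for some $k$. Then $\cU$ has no member of size less than $k$, and $\D$ has none of size greater than $k$. Since $|\cU\cap\D|\ge2$, the family $\cU$ contains another $k$-set, and hence contains $[k-1]\cup\{k+1\}$. So $C$ is $(k,k+1)$-good. Altogether, $c\le\bigl(\binom n2+n-1\bigr)\cdot8\Phi/N\le8n^2\Phi/N$.
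\end{proof}

\section{Linear algebra}\label{sec:linear}
For families $\K,\Delta\subseteq2^V$, let $W(\K,\Delta)$ be the real matrix whose entry in row $K\in\K$ and column $S\in\Delta$ is $1$ if $S\subseteq K$ and $0$ otherwise. Put $W_r(\K)=W(\K,\binom Vr)$. We use two results of Huang, Kupavskii and Tian. The first refines the Marica--Sch\"onheim inequality~\cite{MS}. The second rests on Gottlieb's theorem~\cite{Gottlieb} that $W_r(\binom Vj)$ has full rank for $r\le j$.

\begin{lemma}[{\cite[Lemmas 4.1 and 4.3]{HKT}}]\label{lem:HKT}
Let $|V|=v$.
\begin{enumerate}
\item Let $\Delta\subseteq2^V$ be a downset and let $\cH,\K\subseteq2^V$. If $P\setminus Q\in\Delta$, $K\setminus Q\in\Delta$ and $K\nsubseteq Q$ for all $P,Q\in\cH$ and $K\in\K$, then $|\Delta|\ge|\cH|+\rank W(\K,\Delta)$.
\item If $\K\subseteq\binom Vj$ and $0\le r\le\min\{j,v-j\}$, then $\rank W_r(\K)\ge|\K|\binom vr/\binom vj$.
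\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:minimal}
Let $\Delta\subseteq2^V$ be a downset, and let $\K$ consist of minimal members of $2^V\setminus\Delta$. Then
\[
\rank W(\K,\Delta)\ge\sum_{K\in\K}\min\Bigl\{1,\frac{|K|}{|V\setminus K|+1}\Bigr\}.
\]
\end{lemma}
\begin{proof}
For $j\ge1$, let $\K_j=\K\cap\binom Vj$, and match these rows with the columns of size $j-1$. A row of size less than $j$ vanishes in those columns, because it is not a member of $\Delta$. The resulting submatrix is therefore block triangular. All $(j-1)$-subsets of members of $\K_j$ lie in $\Delta$, so the $j$th diagonal block has the same rank as $W_{j-1}(\K_j)$. If $j-1\le|V|-j$, this rank is at least $|\K_j|\,j/(|V|-j+1)$ by Lemma~\ref{lem:HKT}(ii). Otherwise it equals $|\K_j|$ by Gottlieb's theorem.
\end{proof}

For $P,Q\subseteq[n]$, put
\[
\rho(P,Q)=\min\Bigl\{1,\frac{|P\setminus Q|}{|Q\setminus P|+1}\Bigr\}.
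\]
The next lemma is the main step towards Theorem~\ref{thm:pairs}. Its proof groups pairs of sets by their intersection and union, a standard device for correlation inequalities.

\begin{lemma}\label{lem:product}
For weakly incomparable $\A,\B\subseteq2^{[n]}$, the families in \eqref{eq:parts} satisfy
\[
|\cL||\T|\ge|\A||\B|-|\cC|^2+\sum_{C\in\cC}\Bigl(\sum_{Z\in\T}\rho(C,Z)+\sum_{Z\in\cL}\rho(Z,C)\Bigr).
\]
\end{lemma}
\begin{proof}
Fix disjoint sets $I,V\subseteq[n]$. For $S\subseteq V$ write $\overline S=V\setminus S$, and for $\mathcal P,\mathcal Q\subseteq2^{[n]}$ put
\[
[\mathcal P,\mathcal Q]=\{S\subseteq V:I\cup S\in\mathcal P,\ I\cup\overline S\in\mathcal Q\}.
\]
We apply Lemma~\ref{lem:HKT}(i) to
\[
\Delta=[\cL,\T],\qquad \cH=[\A,\B]\setminus[\cC,\cC],\qquad \K=[\cC,\T]\cup[\cL,\cC].
\]
The family $\Delta$ is a downset. By Lemma~\ref{lem:parts}(i) and (ii), the two parts of $\K$ are disjoint, and their members are minimal in $2^V\setminus\Delta$.

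Let $P,Q\in\cH$. Then $P\ne\overline Q$, since otherwise $P\in[\cC,\cC]$. Lemma~\ref{lem:parts}(iii) gives
\[
(I\cup P)\cap(I\cup\overline Q)\in\cL,\qquad (I\cup Q)\cup(I\cup\overline P)\in\T,
\]
which means that $P\setminus Q\in\Delta$.

Next let $K\in\K$ and $Q\in\cH$. One of $I\cup K$ and $I\cup\overline K$ is in $\cC$, and the other is outside $\A\cup\B$. Suppose that $K\subseteq Q$ or $K\subseteq\overline Q$. Then the one in $\cC$ is comparable with $I\cup Q\in\A$ or with $I\cup\overline Q\in\B$, and so is equal to it. Hence $\{K,\overline K\}=\{Q,\overline Q\}$, and both sets are in $\A\cup\B$, a contradiction. Thus $K\nsubseteq Q$, and $K\setminus Q$ is a proper subset of $K$, so it lies in $\Delta$.

Lemmas~\ref{lem:HKT}(i) and~\ref{lem:minimal} now give
\[
|\Delta|\ge|\cH|+\sum_{K\in\K}\rho(I\cup K,I\cup\overline K).
\]
Every ordered pair of subsets of $[n]$ has the form $(I\cup S,I\cup\overline S)$ for exactly one triple $I,V,S$. Summing over $I$ and $V$ completes the proof.
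\end{proof}

\section{The proof for two families}\label{sec:pairs}
Let $n\ge10^4$. Adding a set to $\A$ or $\B$ increases the left side of \eqref{eq:main} and does not increase the right side, so we may assume that the pair is maximal. We also assume $|\A|\le|\B|$. In the notation of \eqref{eq:parts}, put
\[
c=|\cC|,\qquad M=|\cL|+|\T|,\qquad h=|\T|-|\cL|,\qquad G=\sqrt{|\A||\B|},\qquad \Phi=\Phi(\cU,\D).
\]
Note that $M>0$ by Lemma~\ref{lem:parts}(iii), and that complementing all sets interchanges the roles of $\cL$ and $\T$.

A uniformly random maximal chain meets the antichain $\cC$ with probability at least $c/\binom n{\lfloor n/2\rfloor}\ge c\sqrt n/N$. When it does, the whole chain lies in $\cL\cup\cC\cup\T$. This union therefore has density at least $c\sqrt n/N$ in every level, which gives
\begin{equation}\label{eq:c}
c\le M/99.
\end{equation}

By Lemma~\ref{lem:parts}(iv), $N-|\A|-|\B|=M-c$. Setting $\Psi=(M-c)^2-4G^2$, we get
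\begin{equation}\label{eq:gap}
N-\Bigl(\sqrt{|\A|}+\sqrt{|\B|}\Bigr)^2=M-c-2G=\frac{\Psi}{M-c+2G}.
\end{equation}
We have two estimates for $\Psi$. Since $|\cU|+|\D|-c=N+|\A|-|\B|$,
\begin{equation}\label{eq:first}
\Psi=(|\cU|+|\D|-c)^2-4N|\A|=h^2+4\Phi-2c(|\cU|+|\D|)+c^2.
\end{equation}
Since $M^2=h^2+4|\cL||\T|$, Lemma~\ref{lem:product} gives
\begin{equation}\label{eq:second}
\Psi\ge h^2+\sum_{C\in\cC}b(C),\qquad b(C)=4\sum_{Z\in\T}\rho(C,Z)+4\sum_{Z\in\cL}\rho(Z,C)-2M-3c.
\end{equation}

If $c=0$, then \eqref{eq:gap} and \eqref{eq:first} give \eqref{eq:main}. Equality requires $|\cU|=|\D|$ and $\Phi=0$, and \eqref{eq:independent} leads to Theorem~\ref{thm:pairs}(i). If $c>0$ and $\Psi\ge cM/(5n)$, then $2G\le M$, and \eqref{eq:gap} is at least $c/(10n)$. In that case \eqref{eq:main} holds and \eqref{eq:seymour} is strict. From now on we assume that
\begin{equation}\label{eq:assume}
c>0,\qquad \Psi<\frac{cM}{5n}.
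\end{equation}

\subsection{The sizes of the parts}
By \eqref{eq:c}, $|\A|\le N/2$. Hence $M+2|\A|=|\cU|+|\D|\ge2\sqrt{N|\A|}\ge2\sqrt2\,|\A|$, and so $|\cU|+|\D|\le4M$. The members of $\cC$ are isolated, and $|\cU\cap\D|=|\A|\ge2$. Lemma~\ref{lem:isolated} and \eqref{eq:first} give $\Psi\ge cN/(2n^2)-8cM$. In view of \eqref{eq:assume},
\begin{equation}\label{eq:M}
M>\frac N{24n^2}.
\end{equation}

Call $C$ \emph{central} if $9n/20\le|C|\le11n/20$. Let $C$ be central and let $Z\subseteq[n]$ be uniformly random. The variable $3|C\setminus Z|-2|Z\setminus C|$ has mean at least $n/8$ and is a sum of $n$ independent terms, each with range at most $3$. By Hoeffding's inequality~\cite{Hoeffding}, it is less than $2$ with probability at most
\[
\exp\Bigl(-\frac{2(n/8-2)^2}{9n}\Bigr)\le e^{-n/300}\le\frac M{1000N},
\]
where the last step uses \eqref{eq:M}. Thus $\rho(C,Z)\ge2/3$ for all but at most $M/1000$ sets $Z$. The same holds for $\rho(Z,C)$. Together with \eqref{eq:c}, this gives
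\begin{equation}\label{eq:central}
b(C)\ge\tfrac83\cdot0.998M-2M-3c\ge0.6M\qquad(C\in\cC\text{ central}).
\end{equation}

Hoeffding's inequality also shows that at most $Ne^{-n/200}$ sets have size less than $9n/20$, and at most as many have size greater than $11n/20$. Suppose that $c>M/(20n)$. Then $c>N/(480n^3)$, so at least $0.99c$ members of $\cC$ are central. The others satisfy $b(C)\ge-3M$. Now \eqref{eq:second} and \eqref{eq:central} give $\Psi\ge cM/2$, contrary to \eqref{eq:assume}. Therefore
\begin{equation}\label{eq:csmall}
c\le\frac M{20n}.
\end{equation}

We always have $b(C)\ge-2M-3c$. So \eqref{eq:second}, \eqref{eq:assume} and \eqref{eq:csmall} imply $h^2\le3cM$ and $|\Psi|\le3cM$. It follows that $|h|\le M/250$ and that \eqref{eq:gap} has absolute value at most $4c$. Write $|\A|=p^2N$ and $|\B|=q^2N$, where $0<p\le q$. Then $|p+q-1|\le1/(5n)$ and $|M-2pqN|\le M/(4n)$. In particular, $p\le0.51$ and
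\begin{equation}\label{eq:sizes}
0.99\,p(1-p)N\le|\cL|,\ |\T|\le1.01\,p(1-p)N.
\end{equation}
A member of $\cC$ of size at most $1$ would give $|\T|\ge N/2-1$, contradicting \eqref{eq:sizes}. By symmetry, $2\le|C|\le n-2$ for all $C\in\cC$.

\subsection{Common sets of sizes from \texorpdfstring{$3$ to $n-3$}{3 to n-3}}
\begin{lemma}\label{lem:escape}
If $C\in\cC$ and $|C|\ge3$, then at least $M/9$ members of $\T$ do not contain $C$.
\end{lemma}
\begin{proof}
If $p\ge1/4$, then $|\T|\ge0.18N$ by \eqref{eq:sizes}. At most $N/8$ sets contain $C$, which leaves at least $0.3|\T|\ge M/9$ members of $\T$.

Suppose that $p<1/4$, and let $\cU'$ be the upset generated by $\A\setminus\{C\}$. By \eqref{eq:M} and \eqref{eq:sizes}, $|\A|\ge1000$ and $|\D|=|\cL|+|\A|\le1.01pN$. The Harris--Kleitman inequality gives
\[
|\cU'|\ge N(|\A|-1)/|\D|\ge0.98pN.
\]
For each $Z\in\cU'$ containing $C$, choose $A\in\A\setminus\{C\}$ with $A\subseteq Z$, and then $x\in C\setminus A$. The set $Z-x$ is in $\cU'$ and does not contain $C$, and $Z$ is its union with $C$. Hence at least half of the members of $\cU'$ do not contain $C$. At most $|\A|\le pN/4$ of these lie outside $\T$. This leaves at least $0.24pN\ge M/9$ sets, since $M\le2.02pN$.
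\end{proof}

Let $C\in\cC$ with $3\le|C|<9n/20$. We have $\rho(C,Z)\ge1/n$ if $C\nsubseteq Z$, and $\rho(Z,C)=1$ if $|Z|>|C|$. By \eqref{eq:M}, $Ne^{-n/200}\le M/(100n)$. Lemma~\ref{lem:escape} therefore gives
\[
b(C)\ge\frac{4M}{9n}+4\Bigl(|\cL|-\frac M{100n}\Bigr)-2M-3c\ge\frac{2M}{5n}-2|h|-3c.
\]
The final bound also holds for $11n/20<|C|\le n-3$, by complementation, and for central $C$, by \eqref{eq:central}. If it held for every $C\in\cC$, then \eqref{eq:second} and \eqref{eq:csmall} would give
\[
\Psi\ge(|h|-c)^2+\frac{2cM}{5n}-4c^2\ge\frac{cM}{5n},
\]
contrary to \eqref{eq:assume}. Thus $\cC$ contains a set of size $2$ or $n-2$.

\subsection{A common set of size \texorpdfstring{$2$}{2}}
After complementing and relabelling if necessary, we have $\{1,n\}\in\cC$. For a family $\F\subseteq2^{[n]}$, let $\F_{00},\F_{10},\F_{01},\F_{11}$ consist of the sets $S\subseteq R$ for which $\F$ contains $S$, $S+1$, $S+n$, $S+1+n$, respectively. Then $\A_{11}=\B_{11}=\{\varnothing\}$.

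For $x\in\{1,n\}$, let $\W_x(\F)$ be the upset of all $S\subseteq R$ such that $S+x$ contains a member of $\F$. If $S\in\W_x(\A)\cap\W_x(\B)$, then $S+x\in\T\cup\cC$ by Lemma~\ref{lem:parts}. The family $\T\cup\cC$ also contains the $N/4$ supersets of $\{1,n\}$. By \eqref{eq:csmall} and \eqref{eq:sizes}, there are thus fewer than $N/100=2^{|R|}/25$ such sets $S$. The Harris--Kleitman inequality shows that $\W_x(\A)$ or $\W_x(\B)$ has density at most $1/5$ in $2^R$.

A family for which this happens at both values of $x$ has at most $1+3N/20$ members. However, $|\T|\ge N/4-1$ and \eqref{eq:sizes} give $p>0.4$, so both families have more than $0.16N$ members. Interchanging $1$ and $n$ if necessary, we may assume that $\W=\W_1(\B)$ and $\W'=\W_n(\A)$ have density at most $1/5$.

We have $\B_{00}\cup\B_{10}\subseteq\W$. Let $\mathcal P$ be the downset generated by $\B_{10}\cup\{\varnothing\}$. By the Harris--Kleitman inequality, $|\mathcal P\setminus\W|\ge4|\mathcal P\cap\W|\ge4|\B_{10}|$. Since also $\varnothing\in\mathcal P\setminus\W$, we get $|\mathcal P\setminus\W|\ge1+3|\B_{10}|$. Weak incomparability implies that $\A_{10}\setminus\B_{10}$ is disjoint from $\W\cup\mathcal P$; here $\varnothing\notin\A_{10}$ because $\{1,n\}\in\B$. Therefore $|\A_{10}|\le N/4-|\W|-1-2|\B_{10}|$, or
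\[
|\A_{10}|+|\B_{10}|+|\B_{00}|\le N/4-1-|\B_{10}|-|\W\setminus\B_{00}|.
\]
Adding the symmetric inequality and $|\A_{11}|+|\B_{11}|=2$, we obtain
\begin{equation}\label{eq:sum}
|\A|+|\B|\le N/2-|\B_{10}|-|\A_{01}|-|\W\setminus\B_{00}|-|\W'\setminus\A_{00}|.
\end{equation}
Every member of $\cC_{00}$ other than $R$ has a one-point extension in $\W\setminus\B_{00}$, so $|\W\setminus\B_{00}|\ge(|\cC_{00}|-1)/n$. As $c\le1+|\B_{10}|+|\A_{01}|+|\cC_{00}|$, the terms subtracted in \eqref{eq:sum} total at least $\max\{0,c-2\}/n$. Now \eqref{eq:main} follows from $(\sqrt{|\A|}+\sqrt{|\B|})^2\le2(|\A|+|\B|)$.

Suppose that equality holds in \eqref{eq:seymour}. Then $|\A|=|\B|$, $\B_{10}=\A_{01}=\varnothing$, and
\[
\B_{00}=\W,\quad \A_{00}=\W',\quad \A_{10}=2^R\setminus(\W\cup\{\varnothing\}),\quad \B_{01}=2^R\setminus(\W'\cup\{\varnothing\}).
\]
From $|\A|=|\B|$ we get $|\W|=|\W'|$. If these upsets are nonempty, then $R\in\cC$, and so both equal $\{R\}$. In either case the pair is as in Theorem~\ref{thm:pairs}(ii). This completes the proof of Theorem~\ref{thm:pairs}.\qed

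\section{The extremal weakly IU families}\label{sec:extremal}
Throughout this section $\F$ is weakly IU. We repeatedly use the following observation: if $F$ and $[n]\setminus F$ both belong to $\F$, then $F$ is incomparable with every other member of $\F$. Shifts preserve the weakly IU property \cite[Lemma~2.1]{HKT}. The case $n=2$ is trivial, so let $n\ge3$.

\subsection{Shifted families}
Let $\F$ be shifted. Take complements of subsets of $R$ in $R$, and put $k=(n-2)/2$. Following \cite{HKT}, define
\begin{gather*}
\I=\F_{00}\cap\F_{11},\qquad \Z=\{Z\in\F_{01}:|Z|=k,\ \overline Z\in\F_{10}\},\\
\Delta=\{S:S\subsetneq D\text{ and }S\subsetneq\overline B\text{ for some }D\in\F_{11},\ B\in\F_{00}\},\\
\cH_0=(\F_{01}^{\le k}\setminus\Z)\cup\I^{>k},\qquad \cH_1=\F_{01}^{>k}\cup\I^{\le k},
\end{gather*}
where superscripts restrict the sizes of the members. For odd $n$, the family $\Z$ is empty. Put $\cG=\F_{01}\cup\I$, $\cG'=\F_{01}\cap\I$ and $\theta=\frac{k(k-1)}{(k+1)(k+2)}$. We collect the facts that we need from \cite{HKT}.

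\begin{lemma}[\cite{HKT}]\label{lem:facts}
For a shifted weakly IU family $\F$, the following hold.
\begin{enumerate}
\item The downset $\Delta$ contains $P\setminus Q$ for all $P,Q\in\cH_i$, $i=0,1$. Moreover,
\[
|\F|\le2^{n-2}+|\cG|+|\cG'|-2|\Delta|,\qquad |\cG|+|\cG'|=|\cH_0|+|\cH_1|+|\Z|.
\]
\item If $n\ge6$ is even, then $|\F|\le2^{n-2}+|\Z|-2\rank W_{k-2}(\Z)$.
\item If $U\in\cG\setminus\Z$ and $Z\in\Z$, then $|\overline U\setminus Z|\ge2$.
\item Suppose that $k\in\{4,5\}$, that $\cG\subseteq\binom Rk$, and that every point of $R$ lies in some but not all members of $\cG$. Let $\mathcal S$ consist of the sets of size at most $k-2$ that are contained in $P\setminus Q$ for some $P,Q\in\cG$. Then $\mathcal S\subseteq\Delta$, and each point of $R$ is avoided by at least $|\cG'|+\theta(|\cG|-|\cG'|)$ members of $\mathcal S$.
\item For $n=4,6,8$, respectively, $|\F|$ is at most $4+|\Z|$, $\max\{16,14+|\Z|\}$, $\max\{68,50+|\Z|\}$.
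\end{enumerate}
\end{lemma}

In the numbering of \cite{HKT}, part (i) consists of (2.5), (3.3), (3.4) and the odd case in Section~2. Part (ii) is (5.2) with (5.3), and (iii) is Lemma~3.1(ii). Part (iv) is shown in Case~1 of Section~5.2, and (v) in Section~5.1.

Let $n\in\{4,6,8\}$ and $|\F|=\binom n{n/2}$. Part (v) forces $\Z=\binom Rk$. Then $\F$ contains the last $n/2$ points of $[n]$ as a member, and so, being shifted, it is the whole middle level. Shifts do not change the sizes of sets, so Theorem~\ref{thm:extremal} follows for these $n$. For the other dimensions we prove two strict inequalities.

\begin{lemma}\label{lem:Znonempty}
If $n\ge10$ and $\Z\ne\varnothing$, then $|\F|<2^{n-2}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:facts}(ii), it is enough to show that $\rank W_{k-2}(\Z)>|\Z|/2$. Lemma~\ref{lem:HKT}(ii) bounds this rank below by $\theta|\Z|$, and $\theta>1/2$ for $k\ge6$. So let $k\in\{4,5\}$.

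\smallskip\noindent
\emph{Case 1. $\cG\nsubseteq\binom Rk$.} As in \cite{HKT}, we may complement all members of $\F$ and reverse the order of $[n]$, and so assume that some $U\in\cG$ has $|U|>k$. Choose $P\subseteq R$ of size $k-1$ containing $\overline U$. By Lemma~\ref{lem:facts}(iii), every member of $\Z$ misses at least two points of $P$.

We first consider a family $\K$ of $4$-sets on $v\in\{8,9\}$ points, each meeting a triple $\{x,y,z\}$ in at most one point. Name the points of the triple so that at least a third of the members avoid both $y$ and $z$. Match these rows of $W_2(\K)$ with the columns avoiding $y$ and $z$. Match the rows containing $y$ with the columns $\{y,w\}$, where $w$ is outside the triple, and do the same for $z$. This gives a block triangular submatrix. Its first block is the inclusion matrix of $4$-sets and pairs on $v-2$ points. The other two are inclusion matrices of triples and singletons on $v-3$ points. Lemma~\ref{lem:HKT}(ii) yields
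\begin{equation}\label{eq:four}
\rank W_2(\K)\ge\begin{cases}\bigl(\frac13\cdot1+\frac23\cdot\frac12\bigr)|\K|=\frac23|\K|,&v=8,\\[3pt]
\bigl(\frac13\cdot\frac35+\frac23\cdot\frac3{10}\bigr)|\K|=\frac25|\K|,&v=9.\end{cases}
\end{equation}

For $k=4$, the first line applies to $\Z$ and finishes the case. For $k=5$, some $a\in P$ is missed by at least half of $\Z$. Splitting the rows and columns of $W_3(\Z)$ according to $a$ makes it block triangular. By Lemma~\ref{lem:HKT}(ii), the block avoiding $a$ has rank at least $\binom93/\binom95=2/3$ times its number of rows. After $a$ is deleted, the second line of \eqref{eq:four} applies to the other block, with the triple $P-a$. Hence $\rank W_3(\Z)\ge\frac12(\frac23+\frac25)|\Z|>|\Z|/2$.

\smallskip\noindent
\emph{Case 2. $\cG\subseteq\binom Rk$.} If some point lies in all or in none of the members of $\cG$, delete it. Lemma~\ref{lem:HKT}(ii) then gives $\rank W_{k-2}(\Z)\ge\frac{k-1}{k+1}|\Z|>|\Z|/2$. Otherwise Lemma~\ref{lem:facts}(iv) applies. Let $v=n-1$ be the last point of $R$, and let $d$ be the number of members of $\mathcal S$ containing $v$. Then
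\[
2|\Delta|-|\cG|-|\cG'|\ge2d-(1-2\theta)(|\cG|-|\cG'|).
\]
By Lemma~\ref{lem:facts}(i), it now suffices to prove $|\cG|<10d$ for $k=4$ and $|\cG|<42d$ for $k=5$.

Let $E$ be the set of points other than $v$ that lie in a member of $\cG$ together with $v$. Put $s=|E|$, so that $k-1\le s\le2k-1$. The family $\cG$ is shifted and has a member avoiding the first point of $R$. It therefore contains all $k$-subsets of the first $k+1$ points of $R$. For each $x\in E$, one of these is disjoint from $\{x,v\}$. Thus $\mathcal S$ contains $\{v\}$ and all pairs $\{x,v\}$ with $x\in E$, and so
\[
d\ge s+1,\qquad |\cG|\le\binom{2k-1}k+\binom s{k-1}.
\]
For $k=4$ and $s=3,\ldots,7$, the bounds on $|\cG|$ are $36,39,45,55,70$, each less than $10(s+1)$. For $k=5$, we have $|\cG|\le131$ if $s\in\{4,5\}$ and $|\cG|\le252$ if $s\ge6$. Both are less than $42(s+1)$.
\end{proof}

\begin{lemma}\label{lem:Zempty}
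If $\Z=\varnothing$ and $\F$ contains two complementary sets, both of size at least $3$, then $|\F|<2^{n-2}$.
\end{lemma}
\begin{proof}
Suppose that $|\F|\ge2^{n-2}$. Lemmas~\ref{lem:HKT}(i) and~\ref{lem:facts}(i) give $|\cH_i|\le|\Delta|$ for $i=0,1$, and then force
\begin{equation}\label{eq:tight}
|\cH_0|=|\cH_1|=|\Delta|.
\end{equation}

\smallskip\noindent
\emph{Case 1. Some $S\in\F_{01}$ has $\overline S\in\F_{10}$.} The set $S+n$ is incomparable with every other member of $\F$. Hence $S$ is incomparable with every member of $\I$ and of $\F_{01}\setminus\{S\}$. Choose $i$ with $S\in\cH_i$, and let $\cU,\D\subseteq2^R$ be the upset and the downset generated by $\cH_i$. Then $S$ is isolated, and $\D\cap\cU^c\subseteq\Delta$. If $|\cH_i|\ge2$, the Harris--Kleitman inequality and Lemma~\ref{lem:isolated} give
\[
|\Delta|\ge\frac{|\D||\cU|}{2^{|R|}}>|\cU\cap\D|\ge|\cH_i|,
\]
contradicting \eqref{eq:tight}. (A similar argument appears in \cite{BNST}.) Thus $\cH_i=\{S\}$ and $\cH_{1-i}=\{P\}$ for some $P$ in $\I$ or in $\F_{01}\setminus\{S\}$. Since $\Z=\varnothing$, both $\cH_0$ and $\cH_1$ are shifted. So $S$ and $P$ are initial segments of $R$ and are comparable, a contradiction.

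\smallskip\noindent
\emph{Case 2. There is no such set.} The given pair has the form $S+1+n$, $\overline S$, where $\varnothing\ne S\subseteq R$. All proper subsets of $S$ lie in $\Delta$. We claim that $S\nsubseteq Q$ and $Q\nsubseteq\overline S$ for every $Q\in\cG$.

First, $Q\ne S$, since $\F$ contains neither $S$ nor $S+n$. Similarly $Q\ne\overline S$, since $\F$ contains neither $\overline S+n$ nor $\overline S+1+n$. For $Q\in\I$, the strict inclusions are excluded because $Q+1+n$ and $Q$ belong to $\F$.

Let $Q\in\F_{01}$. If $S\subsetneq Q$, take $x\in Q\setminus S$. By shiftedness, $Q-x+1+n\in\F$, so $Q-x=S$. Replacing $x$ by $1$ in $\overline S$ gives $\overline Q\in\F_{10}$. If $Q\subsetneq\overline S$, take $x\in\overline S\setminus Q$. Then $Q+x\in\F$, so $Q+x=\overline S$. Replacing $n$ by $x$ in $S+1+n$ again gives $\overline Q\in\F_{10}$. Both conclusions are excluded in this case, and the claim follows.

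We may now apply Lemma~\ref{lem:HKT}(i) with $\cH=\cH_0$ and $\K=\{S\}$. As $\varnothing\in\Delta$, it gives $|\Delta|\ge|\cH_0|+1$, contradicting \eqref{eq:tight}.
\end{proof}

\subsection{Arbitrary families}
We no longer assume that $\F$ is shifted. Let $n$ be odd or at least $10$, and let $|\F|=2^{n-2}$.

Suppose first that $\F$ has no complementary pair, so that it is IU. The upset $\cU$ and the downset $\D$ generated by $\F$ contain no complementary pairs, so each has at most $2^{n-1}$ members. The Harris--Kleitman inequality forces $|\cU|=|\D|=2^{n-1}$, $\F=\cU\cap\D$ and $\Phi(\cU,\D)=0$. By \eqref{eq:independent}, $\F$ is a product as in Theorem~\ref{thm:extremal}(i). We use this to control what shifts do to complementary pairs.

\begin{lemma}\label{lem:persist}
Let $n\ge5$. If $\F$ contains a complementary pair, then so does $S_{ij}(\F)$. Moreover, for every complementary pair in $S_{ij}(\F)$, there is one in $\F$ with the same sizes.
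\end{lemma}
\begin{proof}
Put $V=[n]\setminus\{i,j\}$, and take complements of subsets of $V$ in $V$. The shift affects only complementary pairs of the form $S+i$, $\overline S+j$ with $S\subseteq V$. If $S_{ij}(\F)$ contains such a pair, then $\F$ contains both $\overline S+i$ and $\overline S+j$, and at least one of $S+i$ and $S+j$. This proves the second assertion.

Suppose that $S+i,\overline S+j\in\F$ and that $S_{ij}(\F)$ has no complementary pair. Then $S_{ij}(\F)$ is a product as in Theorem~\ref{thm:extremal}(i), and it contains $S+i$ and $\overline S+i$. These sets meet only in $i$, and their union misses only $j$, so $i\in X$ and $j\in Y$. Replacing $\F$ by $\F^c$ and interchanging $i$ and $j$ if necessary, we may assume that $|Y-j|\ge2$.

Form a graph on the sets $P\subseteq V$ with $P+i\in S_{ij}(\F)$. Join $P$ and $Q$ if they are disjoint or cover $V$, and $Q\ne\overline P$. For adjacent $P$ and $Q$,
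\[
P+i\in\F\quad\Longrightarrow\quad Q+j\notin\F\quad\Longrightarrow\quad Q+i\in\F.
\]
A walk from $S$ to $\overline S$ would thus contradict $\overline S+j\in\F$. We construct such a walk.

Write $\{S,\overline S\}=\{P_1\cup P_2,\,Q_1\cup Q_2\}$, where $P_1,Q_1$ partition $X-i$, where $P_2,Q_2$ partition $Y-j$, and where $Q_2\ne\varnothing$. Put $E=\varnothing$ if $P_2\ne\varnothing$. Otherwise let $E$ be a one-element subset of $Q_2=Y-j$. The factor on $Y$ is a downset, so all four of the sets
\[
P_1\cup P_2,\qquad Q_1,\qquad P_1\cup E,\qquad Q_1\cup Q_2
\]
are vertices. The first two are disjoint and do not cover $V$, and the same holds for the middle two. If $P_2\ne\varnothing$, it also holds for the last two. If $P_2=\varnothing$, the last two intersect and cover $V$. This is the required walk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
It remains to treat the case where $n$ is odd or at least $10$, and $\F$ contains a complementary pair. Suppose that every such pair consists of sets of size at least $3$. By Lemma~\ref{lem:persist}, repeated shifting gives a shifted family of size $2^{n-2}$ that still contains such a pair. This contradicts Lemma~\ref{lem:Znonempty} or Lemma~\ref{lem:Zempty}. So some complementary pair contains a set of size $1$ or $2$.

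If it contains a singleton, then $\F$ has no further members. Thus $n=3$, and $\F$ is as in (ii). Otherwise $n\ge5$, and we may assume that $\{1,n\},R\in\F$. Every other member of $\F$ contains exactly one of $1,n$ and meets $R$ in a nonempty proper subset.

Put $m=n-2\ge3$. Let $\Gamma$ be the graph on $2^R\setminus\{\varnothing,R\}$ in which two sets are adjacent if they differ in one point. It is connected. The families $\mathcal P=\F_{10}$ and $\mathcal Q=\{R\setminus S:S\in\F_{01}\}$ are weakly incomparable sets of vertices, with $|\mathcal P|+|\mathcal Q|=2^m-2$. If one of them is empty, we obtain (ii).

Assume that both are nonempty, and put $\K=\mathcal P\cap\mathcal Q$. Exactly $|\K|$ vertices lie outside $\mathcal P\cup\mathcal Q$. No edge joins a member of $\mathcal P$ to a member of $\mathcal Q$, so $\K\ne\varnothing$ by connectivity. Each member of $\K$ has at least $m-1$ neighbours, all outside $\mathcal P\cup\mathcal Q$. Since $\K$ is an antichain, each vertex has at most $m-1$ neighbours in $\K$. Counting edges shows that both bounds are attained: every member of $\K$ has size $1$ or $m-1$, and each of its neighbours has exactly $m-1$ neighbours in $\K$.

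By the symmetry between $1$ and $n$, we may assume that $\K$ contains a singleton. A $2$-set containing it has at most two neighbours in $\K$. Hence $m=3$, the family $\K$ consists of the three singletons, and $\mathcal P=\mathcal Q=\K$. This is the family in (iii).
\end{proof}

\section*{Declaration of AI use}
The proofs and the text of this paper were produced by an AI system.

\end{document}
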